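\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The best constant in the Newman--Shapiro theorem]{On the best constant in the Newman--Shapiro theorem on the Taylor coefficients of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman and Shapiro proved in 1962 that the Taylor coefficients of an inner function other than a finite Blaschke product satisfy $\limsup n|a_n|\ge 1/\pi$. We show that for functions with real coefficients the best constant in this inequality is exactly $2/e$. For complex coefficients the answer is different: an explicit infinite Blaschke product has $\limsup n|a_n|<0.7<2/e$. We do not determine the best constant in the complex case, but we prove that it is at least $e^{-1/2}=0.606\ldots$.
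\end{abstract}

\maketitle

\section{Introduction}

Let
\[
f(z)=\sum_{n=0}^{\infty}a_nz^n
\]
be an inner function, that is, a bounded analytic function on the unit disk whose boundary values have modulus one almost everywhere. If $f$ is a finite Blaschke product,\footnote{Constants of modulus one count as finite Blaschke products.} its coefficients decay exponentially. In every other case they decay slowly. Newman and Shapiro \cite{ns} showed that the quantity
\[
L(f)=\limsup_{n\to\infty}n|a_n|
\]
is then at least $1/\pi=0.318\ldots$, and that it is finite for Blaschke products whose zeros approach the circle at a geometric rate. Verbitski\u{\i} \cite{verb} later characterized the inner functions with $L(f)<\infty$ as the Blaschke products whose zeros form a finite union of such sequences.

These results settle the order of magnitude, and leave the problem of the best constant. There is an evident candidate. For a single Blaschke factor whose zero is close to the circle, the maximum of $n|a_n|$ is close to $2/e=0.735\ldots$, and a very sparse product of such factors has $L(f)=2/e$. We do not claim this upper bound as new, and we believe that it also goes back to \cite{ns}. As far as we know, the best constant has not been determined for either real or complex coefficients.

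The difficulty is that additional zeros can lower the maximum created by a given zero, so one cannot argue one factor at a time. Additional zeros do, however, increase the tails $\sum_{n>N}|a_n|^2$. We use these tails when $f$ has infinitely many pairs of zeros at comparable distances from the circle (Lemma \ref{lem:tail} and Lemma \ref{lem:pair}). When the zeros are sparse and approach the circle from a fixed direction, we show instead that $n\bar a_n$ is asymptotic to an explicit exponential sum (Lemma \ref{lem:residue} and Lemma \ref{lem:ray}), and we compare its largest term with the others. Each zero enlarges the terms of its neighbors, while its own term may partly cancel them. For real zeros the first effect is the stronger one (Proposition \ref{prop:real}). For a suitable oblique approach the second is stronger (Proposition \ref{prop:example}). This leads to our main result.

\begin{thm}\label{main}
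Let $f$ be an inner function which is not a finite Blaschke product.
\begin{itemize}
\item[(i)] If the Taylor coefficients of $f$ are real, then $L(f)\ge 2/e$. Equality holds for some infinite Blaschke product with real coefficients.
\item[(ii)] For arbitrary coefficients, $L(f)\ge e^{-1/2}$.
\item[(iii)] If $f$ is the Blaschke product with the zeros
\[
\frac{1-s_k}{1+s_k},\qquad s_k=\Bigl(1+\frac{12}{5}i\Bigr)25^{-k},\qquad k\ge1,
\]
then $L(f)<0.7$.
\end{itemize}
\end{thm}

Part (i) solves the problem for real coefficients. For complex coefficients the theorem falls short of the exact constant. It places this constant in the interval $(0.606,0.7)$, and in particular rules out the value $2/e$.

The next lemma allows us to work with zeros throughout. It is known (see \cite{ns,verb}), and we include the short proof.

\begin{lem}\label{lem:blaschke}
An inner function $f$ with $L(f)<\infty$ is a Blaschke product.
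\end{lem}

\begin{proof}
Suppose that $f$ has a singular factor, with measure $\mu$ of total mass $m>0$. Then $|f(re^{i\theta})|^2\le\exp\bigl(-2\int P_r(\theta-\varphi)\,d\mu(\varphi)\bigr)$, where the Poisson kernel satisfies
\[
P_r(\theta)\ge\frac{1-r}{(1-r)^2+\theta^2}\ge\frac12\qquad\text{for }\theta^2\le 1-r.
\]
Jensen's inequality for the probability measure $\mu/m$ gives
\begin{align*}
\sum_{n\ge0}|a_n|^2(1-r^{2n})&=\int_{-\pi}^{\pi}\bigl(1-|f(re^{i\theta})|^2\bigr)\frac{d\theta}{2\pi}\\
&\ge\int_{-\pi}^{\pi}\bigl(1-e^{-2mP_r(\theta)}\bigr)\frac{d\theta}{2\pi}
\ge\frac{1-e^{-m}}{\pi}\sqrt{1-r}.
\end{align*}
Since $a_n=O(1/n)$, the left side is $O\bigl((1-r)\log\frac1{1-r}\bigr)$ as $r\to1$, which is a contradiction.
\end{proof}

Section 2 contains the proof of Theorem \ref{main}. Section 3 describes what remains open in the complex case.

\section{The proof of Theorem \ref{main}}

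In proving the lower bounds we may assume that $L(f)<\infty$, so that $f$ is an infinite Blaschke product. Zeros are always listed with multiplicity. Setting $T_N=\sum_{n>N}|a_n|^2$, we have
\begin{equation}\label{eq:LT}
L(f)^2\ge\limsup_{N\to\infty}NT_N.
\end{equation}
Our first step is to bound $T_N$ from below in terms of two zeros. This is an instance of the classical principle that multiplication by an inner function increases such tails, known in signal processing as Robinson's energy delay theorem. The two functions in the proof are the first members of a Takenaka--Malmquist system.

\begin{lem}\label{lem:tail}
Let $w$ and $v$ be two nonzero members of the list of zeros of $f$. For every $N\ge0$,
\begin{equation}\label{eq:tail}
T_N\ge(1-|w|^2)|w|^{2N}+\frac{(1-|v|^2)|v|^{2N}}{|w|^2}
\biggl|(1-|w|^2)\sum_{j=1}^{N}\Bigl(\frac wv\Bigr)^{j}-|w|^2\biggr|^2.
\end{equation}
\end{lem}

\begin{proof}
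The functions $z^jf$, $j\ge0$, form an orthonormal basis of the subspace $fH^2$ of the Hardy space $H^2$. The projection of $z^N$ onto $fH^2$ therefore has squared norm $\sum_{n\le N}|a_n|^2=1-T_N$, and its projection onto $H^2\ominus fH^2$ has squared norm $T_N$. The latter space contains the orthonormal functions
\[
\frac{\sqrt{1-|w|^2}}{1-\bar wz}\qquad\text{and}\qquad
\frac{z-w}{1-\bar wz}\cdot\frac{\sqrt{1-|v|^2}}{1-\bar vz}.
\]
By Bessel's inequality, $T_N$ is at least the sum of the squared moduli of their $N$th coefficients. The expansion
\[
\frac{z-w}{1-\bar wz}=-w+(1-|w|^2)\sum_{j\ge1}\bar w^{j-1}z^j
\]
shows that this sum is the right side of \eqref{eq:tail}.
\end{proof}

\begin{rem}\label{rem:general}
The first term of \eqref{eq:tail} already proves part (ii) of Theorem \ref{main}. Let $w$ run through the zeros of $f$ and take $N=\lfloor(1-|w|^2)^{-1}\rfloor$. Then $N(1-|w|^2)|w|^{2N}\to1/e$, and \eqref{eq:LT} gives $L(f)^2\ge1/e$.
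\end{rem}

For part (i) we need both terms, in the following limiting form.

\begin{lem}\label{lem:pair}
Suppose that $f$ has a sequence of pairs of zeros $(w,v)$ with
\[
|v|=e^{-\delta},\qquad w/v=e^{-\delta\zeta},\qquad \Re\zeta\ge0,\qquad |\Im(\delta\zeta)|\le\pi,
\]
along which $\delta\to0$. If $\zeta$ tends to a finite limit $\zeta_0$ and $\Lambda=1+\Re\zeta_0$, then for every $u>0$
\begin{equation}\label{eq:pair}
L(f)^2\ge2u\Lambda e^{-2\Lambda u}+2ue^{-2u}\biggl|2\Lambda\int_0^ue^{-\zeta_0x}\,dx-1\biggr|^2.
\end{equation}
If $\Re\zeta=0$ and $|\zeta|\to\infty$, then $L(f)^2\ge2/e$.
\end{lem}

\begin{proof}
Put $N=\lfloor u/\delta\rfloor$ in \eqref{eq:tail}, multiply by $N$, and use \eqref{eq:LT}. Since $|w|=e^{-\delta(1+\Re\zeta)}$, we have
\[
N(1-|w|^2)|w|^{2N}\to2u\Lambda e^{-2\Lambda u},\qquad N(1-|v|^2)|v|^{2N}\to2ue^{-2u},
\]
where $\Lambda=1$ in the second case. In the first case $(1-|w|^2)\sum_{j=1}^Ne^{-j\delta\zeta}$ tends to $2\Lambda\int_0^ue^{-\zeta_0x}dx$, by the convergence of Riemann sums. In the second case the geometric sum has modulus at most $\pi/(\delta|\zeta|)$, so the same expression tends to $0$. The choice $u=1/2$ then gives $L(f)^2\ge2/e$.
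\end{proof}

We now turn to products with well separated zeros, whose coefficients can be computed. The residue formula below is the classical way of doing so (cf.\ \cite{ns}).

\begin{lem}\label{lem:residue}
Let $f$ be a Blaschke product with zeros $w_1,w_2,\ldots$. Suppose that there are $k_0\ge0$ and $\eta>0$ such that $(1-|w_k|^2)|f'(w_k)|\ge\eta$ for all $k>k_0$. Then for some $\rho<1$
\[
\bar a_n=\sum_{k>k_0}\frac{w_k^{n-1}}{f'(w_k)}+O(\rho^n),\qquad n\ge1.
\]
\end{lem}

\begin{proof}
Let $f_m$ be the partial products, which converge to $f$ locally uniformly. On the unit circle $\bar f_m=1/f_m$. Hence the conjugate of the $n$th coefficient of $f_m$ is the sum of the residues of $z^{n-1}/f_m(z)$ in the disk. For $k_0<k\le m$ the zero $w_k$ is simple and $|f_m'(w_k)|\ge|f'(w_k)|$, so the residue there has modulus at most $(1-|w_k|^2)/\eta$. These bounds are summable, and we may let $m\to\infty$ term by term. The remaining residues are integrals over finitely many fixed small circles inside the disk. They converge to the corresponding integrals of $z^{n-1}/f(z)$, which are $O(\rho^n)$.
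\end{proof}

It is convenient to describe sparse zeros in the right half plane. Fix $\sigma\in\mathbb C$ with $\Re\sigma=1$ and positive numbers $x_k$ with
\begin{equation}\label{eq:sparse}
|\sigma|x_1\le\tfrac12,\qquad x_{k+1}\le\tfrac18x_k\quad(k\ge1).
\end{equation}
Let $s_k=\sigma x_k$, and define
\begin{equation}\label{eq:B}
B(z)=\prod_{k\ge1}\frac{s-s_k}{s+\bar s_k},\qquad s=\frac{1-z}{1+z}.
\end{equation}
This is a Blaschke product with the zeros $w_k=(1-s_k)/(1+s_k)$. We associate to it the numbers and the exponential sum
\[
C_k=\prod_{j\ne k}\frac{s_k+\bar s_j}{s_k-s_j},\qquad
G(t)=\sum_{k\ge1}C_k\,tx_k\,e^{-ts_k}\quad(t>0).
\]
The factor of $C_k$ with index $j$ has modulus between $1$ and $(x_k+x_j)/|x_k-x_j|$. Since
\begin{equation}\label{eq:prod}
\prod_{j\ge2}\Bigl(\frac{1+8^{-j}}{1-8^{-j}}\Bigr)^2<1.075,
\end{equation}
we have $1\le|C_k|<1.075\,(9/7)^2<1.78$ for all $k$.

\begin{lem}\label{lem:ray}
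The product \eqref{eq:B} satisfies $(1-|w_k|^2)|B'(w_k)|=1/|C_k|$. If $c_k=c+O(x_k)$, then
\begin{equation}\label{eq:ray}
\sum_{k\ge1}c_k\frac{nw_k^{n-1}}{B'(w_k)}=-2c\,G(2n)+O(1/n).
\end{equation}
Moreover,
\[
L(B)=2\limsup_{n\to\infty}|G(2n)|=2\limsup_{t\to\infty}|G(t)|.
\]
\end{lem}

\begin{proof}
Since $ds/dz=-(1+s)^2/2$ and $s_k+\bar s_k=2x_k$, we have
\[
\frac1{B'(w_k)}=-\frac{4x_kC_k}{(1+s_k)^2},\qquad 1-|w_k|^2=\frac{4x_k}{|1+s_k|^2}.
\]
This proves the first claim. With $t=2n$ it also gives
\[
\frac{nw_k^{n-1}}{B'(w_k)}=-2C_k\,tx_k\,\frac{w_k^n}{1-s_k^2}.
\]
As $|1+s_k|\le3/2$, both $|w_k|$ and $|e^{-2s_k}|$ are at most $e^{-2x_k/3}$. Furthermore $w_k-e^{-2s_k}=O(x_k^3)$, and so $w_k^n-e^{-ts_k}=O(tx_k^3e^{-tx_k/3})$. Thus the $k$th term on the left of \eqref{eq:ray} differs from $-2cC_ktx_ke^{-ts_k}$ by
\[
O\bigl(t^{-1}\bigl((tx_k)^2+(tx_k)^3\bigr)e^{-tx_k/3}\bigr).
\]
By \eqref{eq:sparse}, the sum $\sum_k(tx_k)^pe^{-tx_k/3}$ is bounded in $t$ for each $p>0$. This proves \eqref{eq:ray}, and it also shows that $tG'(t)$ is bounded. The latter fact makes the two upper limits equal. Finally, Lemma \ref{lem:residue} and \eqref{eq:ray} with $c_k=1$ give the formula for $L(B)$.
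\end{proof}

From now on we write $g(t)=te^{-t}$. The $k$th term of $G(t)$ has modulus $|C_k|g(tx_k)$, and $g$ attains its maximum $1/e$ at $t=1$.

\begin{rem}\label{rem:sharp}
Take $\sigma=1$ and $x_k=8^{-k^2}$. Then $B$ has real coefficients, $x_{k+1}/x_k\to0$, and $|C_k|\to1$. Given $t$, choose $k$ so that $|\log tx_k|$ is least. As $t\to\infty$ we have $tx_{k-1}\to\infty$ and $tx_{k+1}\to0$, so the sum of all terms of $G(t)$ other than the $k$th tends to $0$. Hence $L(B)\le2/e$.
\end{rem}

To see how this value can be lowered, suppose that $x_k=\lambda^k$ with $\lambda$ small, and write $\sigma=1+i\beta$ and $\alpha=\arctan\beta$. The two neighbors of a zero multiply its term by about $1+4\lambda\cos^2\alpha$. At the maximum of that term, the next term has relative size about $e\lambda$ and relative argument about $\pi+\beta-2\alpha$. The two terms thus point in opposite directions when $\beta=2\arctan\beta$. At the root $\beta=0$ the increase $4\lambda$ exceeds the cancellation $e\lambda$. At the root $\beta\approx2.33$ it does not. The next proposition makes this precise for nearby parameters.

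\begin{prop}\label{prop:example}
If $\sigma=1+\frac{12}5i$ and $x_k=25^{-k}$, then $L(B)<0.7$.
\end{prop}

\begin{proof}
Let $\lambda=1/25$, $\alpha=\arctan(12/5)=1.176005\ldots$ and $\gamma=-e^{-2i\alpha}$. Separating the indices larger than $k$ from those smaller than $k$, we find
\[
C_k=\gamma^{k-1}\prod_{j=1}^{\infty}\frac{1+\lambda^je^{-2i\alpha}}{1-\lambda^j}
\prod_{j=1}^{k-1}\frac{1+\lambda^je^{2i\alpha}}{1-\lambda^j}=\gamma^{k-1}\bigl(C+O(\lambda^k)\bigr).
\]
Here, since $4\cos^2\alpha=100/169$,
\[
C=\prod_{j\ge1}\Bigl(1+\frac{4\lambda^j\cos^2\alpha}{(1-\lambda^j)^2}\Bigr)
\le\exp\Bigl(\frac{100}{169}\cdot\frac1{24}\cdot\frac{25^2}{24^2}\Bigr)<1.028.
\]
It follows that $|G(t)|=C|H(t)|+o(1)$ as $t\to\infty$, where
\[
H(t)=\sum_{k\in\mathbb Z}\gamma^k\lambda^kt\,e^{-\sigma\lambda^kt}.
\]
We have $|H(\lambda t)|=|H(t)|$ and $2\cdot1.028\cdot0.34<0.7$. By Lemma \ref{lem:ray}, it therefore suffices to show that $|H(t)|\le0.34$ for $0.5\le t\le12.5$. On this interval the terms with $k<0$ contribute less than $10^{-4}$ in modulus. The terms with $k\ge1$ contribute at most $t/24$, and those with $k\ge2$ at most $t/600$.

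For $7\le t\le12.5$ we obtain
\[
|H(t)|\le g(7)+g(0.5)+12.5/600+10^{-4}<0.331.
\]
For $2.2\le t\le7$ we have $|H(t)|\le g(t)+t/24+10^{-4}$. The right side is convex on this interval and is less than $0.336$ at both of its ends.

For $0.5\le t\le2.2$ we keep the terms $k=0$ and $k=1$ together. Their sum has modulus
\[
R(t)=\bigl|g(t)-g(t/25)e^{i\varphi(t)}\bigr|,\qquad \varphi(t)=2.304\,t-2\alpha.
\]
We write $R^2=d^2+pq$, where
\[
d(t)=g(t)-g(t/25),\qquad p(t)=\tfrac4{25}t^2e^{-1.04t},\qquad q(t)=\sin^2\tfrac{\varphi(t)}2.
\]
The function $d$ is positive on $[0.5,2.2]$, concave on $[0.5,1]$, and decreasing on $[1,2.2]$. Since $d(0.9)<0.3312$ and $0<d'(0.9)<0.0035$, it increases on $[0.5,0.9]$ and never exceeds $0.3316$. The function $p$ increases up to $t=25/13$, where it has its maximum, which is less than $0.0801$. Since $|\varphi|<\pi$ on $[0.5,2.2]$, the maximum of $q$ on any subinterval is attained at an endpoint. These facts give the following upper bounds.
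\[
\begin{array}{c|ccc|c}
\text{interval}& d& p& q& R^2\\ \hline
{[0.5,0.6]}&0.3059&0.0309&0.3189&0.1035\\
{[0.6,0.7]}&0.3204&0.0379&0.2172&0.1109\\
{[0.7,0.8]}&0.3285&0.0446&0.1306&0.1138\\
{[0.8,1.0]}&0.3316&0.0566&0.0634&0.1136\\
{[1.0,1.2]}&0.3295&0.0662&0.0421&0.1114\\
{[1.2,1.4]}&0.3157&0.0732&0.1790&0.1128\\
{[1.4,1.5]}&0.2923&0.0801&0.2750&0.1075\\
{[1.5,1.6]}&0.2782&0.0801&0.3830&0.1081\\
{[1.6,1.7]}&0.2631&0.0801&0.4971&0.1091\\
{[1.7,1.8]}&0.2471&0.0801&0.6113&0.1101\\
{[1.8,1.9]}&0.2306&0.0801&0.7197&0.1109\\
{[1.9,2.0]}&0.2138&0.0801&0.8165&0.1112\\
{[2.0,2.1]}&0.1969&0.0801&0.8965&0.1106\\
{[2.1,2.2]}&0.1800&0.0801&0.9556&0.1090
\end{array}
\]
Thus $R^2<0.114$ on $[0.5,1]$ and $R^2<0.113$ on $[1,2.2]$. In both cases
\[
|H(t)|\le R(t)+t/600+10^{-4}<0.34.\qedhere
\]
\end{proof}

Remark \ref{rem:general} and Proposition \ref{prop:example} give parts (ii) and (iii) of Theorem \ref{main}. In view of Remark \ref{rem:sharp}, part (i) is a consequence of the following statement.

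\begin{prop}\label{prop:real}
If $f$ is an infinite Blaschke product with real coefficients, then $L(f)\ge2/e$.
\end{prop}

The zeros of such a function are symmetric with respect to the real axis. List the positive zeros as $w_1\le w_2\le\cdots$ and put $x_k=(1-w_k)/(1+w_k)$. We call the positive zeros \emph{crowded} if $x_{k+1}\ge x_k/8$ for infinitely many $k$. We call the negative zeros crowded if the positive zeros of $f(-z)$ are crowded. Replacing $f(z)$ by $f(-z)$ does not change $L(f)$, so the three cases below cover all possibilities.

\subsection*{Case 1: $f$ has infinitely many non-real zeros}

We apply Lemma \ref{lem:pair} to pairs of conjugate zeros. Here $\zeta$ is purely imaginary, and after ordering each pair suitably, $\Im\zeta\ge0$. If $\zeta$ is unbounded, then $L(f)^2\ge2/e>4/e^2$. Otherwise $\zeta\to i\omega$ along a subsequence, with $\omega\ge0$ and $\Lambda=1$.

If $\omega=0$, then \eqref{eq:pair} with $u=1$ reads $L(f)^2\ge4/e^2$. If $\omega>0$, it reads
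\[
L(f)^2\ge4ue^{-2u}\Bigl(1+\frac{2}{\omega^2}\bigl(2-2\cos\omega u-\omega\sin\omega u\bigr)\Bigr).
\]
Since $ue^{-2u}\ge e^{-2}$ on $[1/2,1]$, it is enough to find $u$ in this interval for which $2-2\cos\omega u-\omega\sin\omega u\ge0$. For $\omega\le2\pi$ we take $u=1$, because
\[
2-2\cos\omega-\omega\sin\omega=4\sin\frac\omega2\Bigl(\sin\frac\omega2-\frac\omega2\cos\frac\omega2\Bigr)\ge0.
\]
For $\omega>2\pi$ the interval $[1/2,1]$ contains a point $u$ with $\sin\omega u=0$, and we take that point.

\subsection*{Case 2: the positive zeros are crowded}

Along a subsequence, $x_k/x_{k+1}$ tends to a limit $\Lambda\in[1,8]$. We apply Lemma \ref{lem:pair} with $w=w_k$ and $v=w_{k+1}$. Since $-\log w_k\sim2x_k$, we have $\zeta_0=\Lambda-1$. Keeping only the second term of \eqref{eq:pair}, we see that it suffices to find $u>0$ such that
\[
\Phi_u(\Lambda):=2\Lambda\int_0^ue^{(1-\Lambda)x}\,dx-1\ \ge\ \theta_u:=\sqrt{2/u}\;e^{u-1}.
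\]
We use three values of $u$, one for each of three intervals which cover $[1,8]$.
\[
\begin{array}{c|c|c|cc}
[\Lambda_1,\Lambda_2]&u&\theta_u&\Phi_u(\Lambda_1)&\Phi_u(\Lambda_2)\\ \hline
{[1,2]}&3/2&1.903\ldots&2&2.107\ldots\\
{[2,5]}&1&1.414\ldots&1.528\ldots&1.454\ldots\\
{[5,8]}&2/3&1.241\ldots&1.326\ldots&1.264\ldots
\end{array}
\]
In each row the inequality is strict at both endpoints. To extend it to the whole interval, write
\[
\Phi_u(\Lambda)-\theta_u=\Lambda\int_0^\infty e^{-\Lambda x}\bigl(2e^x\mathbf 1_{[0,u]}(x)-1-\theta_u\bigr)\,dx.
\]
The expression in parentheses changes sign at most twice. By Laguerre's extension of Descartes' rule of signs \cite[Part V, Problem 80]{ps}, a Laplace transform has no more real zeros in its interval of convergence than the transformed function has sign changes. Hence $\Phi_u-\theta_u$ has at most two zeros in $(0,\infty)$. Its limits at $0$ and $\infty$ are $-1-\theta_u$ and $1-\theta_u$, and both are negative. One zero therefore lies in $(0,\Lambda_1)$ and the other in $(\Lambda_2,\infty)$, so that $\Phi_u>\theta_u$ on $[\Lambda_1,\Lambda_2]$.

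\subsection*{Case 3: all but finitely many zeros are real, and neither the positive nor the negative zeros are crowded}

We may assume that there are infinitely many positive zeros. Omit finitely many of them and renumber, so that the remaining ones satisfy \eqref{eq:sparse} with $\sigma=1$ and are larger than all the omitted ones. Then $f=BF$, where $B$ is the product \eqref{eq:B}. The Blaschke product $F$ is analytic and has no zeros in a neighborhood of $[w_1,1]$, and $|F(1)|=1$. If there are infinitely many negative zeros, $f(-z)$ has a factorization of the same kind. By the first claim of Lemma \ref{lem:ray}, Lemma \ref{lem:residue} applies to $f$. It gives
\[
\frac n2(\bar a_n+\bar a_{n+1})=\sum_w\frac{1+w}{2}\cdot\frac{nw^{n-1}}{f'(w)}+o(1),
\]
where $w$ runs over the positive and negative zeros that we kept. We apply \eqref{eq:ray} to the positive zeros with $c_k=(1+w_k)/(2F(w_k))$, so that $c=1/F(1)$. After the reflection $z\mapsto-z$ it also applies to the negative zeros, and the factor $1+w$ makes $c=0$ there. Hence
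\[
\frac n2(\bar a_n+\bar a_{n+1})=-\frac{2G(2n)}{F(1)}+o(1),
\qquad\text{and so}\qquad L(f)\ge2\limsup_{t\to\infty}|G(t)|.
\]
It remains to show that this upper limit is at least $1/e$.

Put $\lambda_k=x_{k+1}/x_k$ and $\lambda=\limsup\lambda_k\le1/8$. Let $k\to\infty$ along a subsequence on which $\lambda_{k-1}\to\lambda$ and $\lambda_k$ tends to a limit $\mu\le\lambda$. Since $\sigma=1$, the numbers $C_j$ are real and alternate in sign. Therefore
\begin{equation}\label{eq:alt}
|G(1/x_k)|\ge\frac{|C_k|}{e}-\sum_{j-k\text{ odd}}|C_j|\,g(x_j/x_k).
\end{equation}
Let
\[
Q=\frac{1+\lambda}{1-\lambda}\cdot\frac{1+\mu}{1-\mu}\ge e^{2\lambda+2\mu}.
\]
The factors of $C_k$ with indices $k\pm1$ show that $|C_k|\ge Q+o(1)$. On the other hand, $\lambda_{k+1}\le\lambda+o(1)$ and \eqref{eq:prod} give $|C_{k+1}|\le1.075\,Q+o(1)$. As $g(y)\le y$, the term $j=k+1$ in \eqref{eq:alt} is at most $1.075\,Q\mu+o(1)$.

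For the terms with $j\ge k+3$ we again use $g(y)\le y$. For those with $j<k$ we use $g(y)\le64e^{-8}/y$, which holds for $y\ge8$. Together these terms contribute at most
\[
1.78\Bigl(\frac{\mu}{63}+64e^{-8}\cdot\frac{64}{63}\,\lambda\Bigr)+o(1)\le0.07\lambda+o(1).
\]
Since $1.075\,e<2.93$, we arrive at
\[
|G(1/x_k)|\ge\frac Qe(1-2.93\mu)-0.07\lambda+o(1).
\]
The inequality $\log(1-2.93\mu)\ge-3.7\mu$ holds at $\mu=0$ and at $\mu=1/8$, and by concavity it holds between these points. Using $\mu\le\lambda$, we conclude that
\[
\limsup_{t\to\infty}|G(t)|\ge\frac{e^{2\lambda-1.7\mu}}{e}-0.07\lambda
\ge\frac{1+0.3\lambda}{e}-0.07\lambda\ge\frac1e.
\]
This finishes the proof of Proposition \ref{prop:real}, and with it the proof of Theorem \ref{main}.

\section{Open problems}

Let $\kappa$ be the infimum of $L(f)$ over all inner functions which are not finite Blaschke products. Theorem \ref{main} gives
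\[
e^{-1/2}\le\kappa<0.7,
\]
and the exact value of $\kappa$ remains unknown. We do not expect either bound to be sharp. The lower bound treats $n|a_n|$ as if it could stay constant throughout the tail created by a single zero, whereas the contribution of that zero decays exponentially.

\begin{conjecture}
The strict inequality $\kappa>e^{-1/2}$ holds.
\end{conjecture}

The parameters in Proposition \ref{prop:example} were chosen to keep the verification short, and they are not optimized. It is natural to ask whether anything is gained by leaving the family to which this example belongs. Our only evidence for the following statement is the discussion preceding that proposition.

\begin{conjecture}
The number $\kappa$ is the infimum of $L(B)$ over the products \eqref{eq:B} with $s_k=(1+i\beta)\lambda^k$, where $\beta\in\mathbb R$ and $0<\lambda<1$.
\end{conjecture}

\end{document}
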